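\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ain}{A_{\mathrm{in}}}
\newcommand{\Aout}{A_{\mathrm{out}}}

\title{Strongly Connected Steiner Subgraph in Time $n^{O(\sqrt{k})}$\\ on Minor-Free Graphs (and with Terminals on Few Faces)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input of the \textsc{Strongly Connected Steiner Subgraph} (SCSS) problem is a weighted directed graph with $n$ vertices, $k$ of which are terminals. The goal is a cheapest subgraph in which every terminal can reach every other one. Chitnis, Feldmann, Hajiaghayi and Marx [SICOMP '20] solved SCSS in time $2^{O(k)}\cdot n^{O(\sqrt{k})}$ on planar graphs and on graphs excluding a fixed minor. We show that the factor $2^{O(k)}$ is unnecessary.
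\begin{itemize}
\item On every class of graphs excluding a fixed minor, SCSS can be solved in time $n^{O(\sqrt{k})}$.
\item On planar graphs whose terminals lie on $f$ faces, SCSS can be solved in time $n^{O(\sqrt{f})}$, however many terminals there are.
\end{itemize}
Both algorithms are deterministic, use polynomial space, and allow arbitrary nonnegative weights on vertices and edges. They also improve the known bounds for undirected \textsc{Steiner Tree}.

The main tool is a decomposition theorem for an unknown collection of $m$ disjoint connected sets, taken from a known list, in a minor-free graph. The graph has a tree decomposition in which each bag meets $O(\sqrt m)$ of these sets and is a union of $O(\sqrt m)$ members of a family that can be computed beforehand in polynomial time.
\end{abstract}

\section{Introduction}

The \textsc{Steiner Tree} problem asks for a cheapest connected subgraph of an undirected graph that contains a given set $T$ of terminals. It has two standard analogues in directed graphs. In \textsc{Directed Steiner Tree} (DST), all terminals must be reachable from a given root. In \textsc{Strongly Connected Steiner Subgraph} (SCSS), all terminals must be reachable from each other.

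This paper is about exact algorithms for SCSS. An instance consists of a directed graph $G=(V,E)$ on $n$ vertices, a set $T\subseteq V$ of $k$ terminals, and nonnegative integer weights $w$ on vertices and edges. A \emph{solution} is a subgraph with a $t\leadsto t'$ path for all $t,t'\in T$, and we minimize the total weight of its vertices and edges. This covers both the vertex-weighted and the edge-weighted version. Weights are given in binary, and all bounds omit a factor polynomial in their bit length. Planarity, minors and connected sets always refer to the underlying undirected graph.

\subsection{Previous work}

\textsc{Steiner Tree} and DST can be solved in time $3^k\cdot n^{O(1)}$ by the algorithm of Dreyfus and Wagner~\cite{DW}. SCSS is W[1]-hard with parameter $k$~\cite{GNS}, and Feldman and Ruhl~\cite{FR} solved it in time $n^{O(k)}$. Chitnis, Feldmann, Hajiaghayi and Marx~\cite[Theorem~1.1]{CFHM} obtained time $2^{O(k)}\cdot n^{O(\sqrt k)}$ on planar and $H$-minor-free graphs. They proved that a minimal solution has treewidth $O(\sqrt k)$ and applied a dynamic program of Feldmann and Marx~\cite{FM}, whose states range over all subsets of $T$. To our knowledge this has remained the best bound in terms of $k$.

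More is known for \textsc{Steiner Tree} on undirected planar graphs. Marx, Pilipczuk and Pilipczuk~\cite{MPP18} gave an algorithm with running time $n^{O(\sqrt k)}\cdot W$, where $W$ is the largest edge weight. For terminals on $f$ faces, Erickson, Monma and Veinott~\cite{EMV} obtained time $n^{O(f)}$. Kisfaludi-Bak, Nederlof and van Leeuwen~\cite{KNL} improved this to time $2^{O(f)}\cdot n^{O(\sqrt f)}$ and polynomial space. As they point out, the factor $2^{O(f)}$ makes their bound incomparable with that of~\cite{MPP18}.

\subsection{Our results and techniques}

Our first result removes the exponential factor from the theorem of~\cite{CFHM}, for every excluded minor.

\begin{theorem}\label{thm:main}
SCSS on $K_h$-minor-free graphs can be solved deterministically in time $n^{h^{O(1)}\sqrt k}$ and space $n^{h^{O(1)}}$. In particular, for every fixed graph $H$, it can be solved on $H$-minor-free graphs in time $n^{O(\sqrt k)}$ and polynomial space.
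\end{theorem}

The exponent is asymptotically smaller than that of $2^{O(k)}\cdot n^{O(\sqrt k)}$ whenever $k=\omega(\log^2 n)$. For $k=\sqrt n$, for example, the time drops from $2^{O(\sqrt n)}$ to $2^{O(n^{1/4}\log n)}$. In the plane we can moreover replace $k$ by the number of faces that cover the terminals. This number is at most $k$, and it can be $1$ while $k$ is linear in $n$.

\begin{theorem}\label{thm:faces}
Given an instance of SCSS, a planar embedding of it, and $f$ faces whose boundaries together contain all terminals, an optimum solution can be found deterministically in time $n^{O(\sqrt f)}$ and polynomial space.
\end{theorem}

A divide-and-conquer algorithm can afford to guess a balanced separator of the optimum with $O(\sqrt k)$ vertices. What it cannot afford is to guess the side of each terminal. A separator of the \emph{input} graph would determine these sides, but it may have to be large. We therefore look for a large separator that has a short description and meets little of the optimum. The next theorem provides one.

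\begin{theorem}\label{thm:bags}
There is an integer $\gamma=h^{O(1)}$ for which the following holds. Let $G$ be an undirected $K_h$-minor-free graph on $n\ge2$ vertices, and let $\cD$ be a family of nonempty connected vertex sets. In time $(n+|\cD|)^{\gamma}$ one can compute a family $\cC$ of vertex sets such that, for every $\cO\subseteq\cD$ consisting of $m\ge1$ pairwise disjoint sets, $G$ has a tree decomposition in which every bag
\begin{enumerate}
\item is a union of at most $\gamma\sqrt m$ members of $\cC$, and
\item meets at most $\gamma\sqrt m$ members of $\cO$.
\end{enumerate}
\end{theorem}

Guessing separators in the Voronoi diagram of an unknown solution is an idea of Marx and Pilipczuk~\cite{MP}. Their separators are closed curves in the plane, as are those used to restrict the subsets of terminals in~\cite{KM,MPP18}. We do not use curves. In a minor-free graph of bounded degree, we cut the Voronoi regions into $O(m)$ connected cells, each determined by a constant number of sets and vertices, and then apply the ordinary separator theorem to the cells. The cells play the role that trapezoids play in computational geometry, and we count them by sampling in the style of Clarkson and Shor~\cite{CS}. The graph minor structure theorem removes the restriction on the degree.

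To apply Theorem~\ref{thm:bags}, we cut the optimum into $O(k)$ pieces, all of which occur in a list computable in polynomial time. For Theorem~\ref{thm:faces} we need $O(f)$ pieces. As in~\cite{EMV,KNL}, we describe sets of terminals by intervals along the faces. As in~\cite{KNL}, we add cycles around these faces to the optimum and study the dual graph. A strongly connected solution, unlike a tree, has many faces of its own. We control them by showing that each is incident with a two-edge cut that separates terminals. The resulting partition is in the spirit of the region decompositions of~\cite{AFN}.

\begin{corollary}\label{cor:trees}
Theorems~\ref{thm:main} and~\ref{thm:faces} also hold for \textsc{Steiner Tree}, and Theorem~\ref{thm:main} also holds for DST, with weights on vertices and edges.
\end{corollary}
\begin{proof}
For \textsc{Steiner Tree}, subdivide each edge and move its weight to the new vertex. Then replace every edge by two opposite edges of weight $0$. For DST, make the root a terminal and add an edge of weight $0$ from every other terminal to the root. This increases $h$ by at most one.
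\end{proof}

Thus \textsc{Steiner Tree} with terminals on $f$ faces can be solved in time $n^{O(\sqrt f)}$, which subsumes the bounds of both~\cite{MPP18} and~\cite{KNL}.

\medskip\noindent\textbf{Remark.} The reduction behind~\cite[Theorem~1.2]{CFHM} turns $q$-\textsc{Clique} into planar SCSS with $O(q^2)$ terminals. Hence replacing $O(\sqrt k)$ by $o(\sqrt k)$, or $O(\sqrt f)$ by $o(\sqrt f)$, would solve $q$-\textsc{Clique} in time $g(q)\cdot n^{o(q)}$ for some function $g$. We state this as a reduction because a refutation of the Exponential Time Hypothesis has recently been announced~\cite{OAI}; our results use no hypothesis. The algorithm of~\cite{CFHM} also works when only the optimum is minor-free. Time $n^{O(\sqrt k)}$ in that setting would decide Hamiltonicity of arbitrary directed graphs in time $2^{O(\sqrt n\log n)}$ (take $T=V$ and unit weights). Finally, we do not claim that our dependence on $h$ is optimal.

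\subsection{Further related work}

Galby, Kisfaludi-Bak, Marx and Sharma~\cite{GKMS} classified the demand patterns for which planar \textsc{Directed Steiner Network} admits running time $g(k)\cdot n^{O(\sqrt k)}$. Jabal Ameli, Koana, Nederlof and Wang~\cite{JKNW} solved SCSS in time $17^{\mathrm{tw}}\cdot n^{O(1)}$ given a tree decomposition of width $\mathrm{tw}$, which gives $2^{O(\sqrt n)}$ on minor-free graphs. Marx, Pilipczuk and Pilipczuk~\cite{MPP26} sample tree decompositions of $H$-minor-free graphs whose bags meet an unknown vertex set $Z$ in $\widetilde O(\sqrt{|Z|})$ vertices. This yields subexponential algorithms in terms of the number of vertices of the solution. In Theorem~\ref{thm:bags} the unknown sets may be arbitrarily large.

\section{Improved algorithms for SCSS}\label{sec:main}

In this section we state three lemmas and derive Theorems~\ref{thm:main} and~\ref{thm:faces} from them. The facts on treewidth and minors that we use are collected in Appendix~\ref{app:minors}.

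We assume that $k\ge2$ and $h\ge5$, and that $G$ has no loops or parallel edges; opposite edges are allowed. We also assume that $G$ is strongly connected. Indeed, if $T$ does not lie in one strong component then there is no solution, and otherwise we may delete the other components. In a plane graph this can only enlarge or merge faces.

We identify a subgraph with its edge set $F$, and write $V(F)$ for the set of endpoints of its edges. For $Y\subseteq V$ let
\[
w_Y(F)=\sum_{e\in F}w(e)+\sum_{v\in V(F)\setminus Y}w(v).
\]
Multiply all weights by $2^{|E|}$ and add $2^{i-1}$ to the weight of the $i$-th edge. Afterwards, for every $Y$, distinct edge sets have distinct values of $w_Y$. So there is a unique optimum $M\subseteq E$, and it is also optimal for the original weights. No proper subset of $M$ is a solution, and hence $M$ is strongly connected. Fix a terminal $r$.

\begin{definition}
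A \emph{guide} consists of an undirected graph $G^+$ on $V$ that contains the underlying graph of $G$, together with paths in $G^+$ whose vertex sets partition $T$. An \emph{interval} is the vertex set of a subpath of one of these \emph{guide paths}. In the \emph{trivial guide}, $G^+$ is the underlying graph of $G$ and every guide path is a single terminal.
\end{definition}

Throughout the paper, $c=40$.

\begin{definition}
The \emph{boundary} $\partial F$ of $F\subseteq M$ is the set of vertices of $V(F)$ that equal $r$ or are incident with an edge of $M\setminus F$. The set $F$ is \emph{thin} if $|\partial F|\le c$ and $(T\cap V(F))\setminus\partial F$ is a union of at most $c$ intervals. A \emph{piece} is either a single edge of $M$, or a nonempty thin set that is the disjoint union of at most four smaller pieces.
\end{definition}

A single edge is thin, so every piece is thin. The first two lemmas bound the number of pieces needed to cover the optimum. They are proved in Sections~\ref{sec:ears} and~\ref{sec:faces}.

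\begin{lemma}\label{lem:k}
With the trivial guide, $M$ can be partitioned into at most $41k$ pieces.
\end{lemma}

\begin{lemma}\label{lem:f}
In the setting of Theorem~\ref{thm:faces}, one can compute in polynomial time a guide such that $G^+$ is planar and $M$ can be partitioned into at most $358f$ pieces.
\end{lemma}

The third lemma is the algorithm. It is derived from Theorem~\ref{thm:bags} in Section~\ref{sec:algo}, and Theorem~\ref{thm:bags} is proved in Section~\ref{sec:bags}.

\begin{lemma}\label{lem:algo}
Suppose we are given a guide with $G^+$ being $K_h$-minor-free, and an integer $m$ such that $M$ can be partitioned into at most $m$ pieces. Then $M$ can be found deterministically in time $n^{h^{O(1)}\sqrt m}$ and space $n^{h^{O(1)}}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:faces}]
For Theorem~\ref{thm:main}, apply Lemma~\ref{lem:algo} with the trivial guide and $m=41k$, as permitted by Lemma~\ref{lem:k}. For Theorem~\ref{thm:faces}, apply it with the guide of Lemma~\ref{lem:f}, $h=5$ and $m=358f$.
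\end{proof}

\section{Proof of Lemma~\ref{lem:k}: cutting the optimum into $O(k)$ pieces}\label{sec:ears}

We rebuild $M$ one terminal at a time. Start with the strongly connected subgraph $M'$ that consists of the vertex $r$. As long as some terminal $t$ lies outside $M'$, choose directed paths $P$ and $Q$ in $M$ as follows. The path $P$ goes from a vertex $a$ of $M'$ to $t$ and meets $M'$ only in $a$. The path $Q$ goes from $t$ to a vertex $b$ of $M'$, meets $M'$ only in $b$, and subject to this has as few edges outside $P$ as possible. Add $P\cup Q$ to $M'$, which stays strongly connected. We call $P\cup Q$ an \emph{ear}, and $a,b$ its \emph{ends}.

The final subgraph $M'$ is a solution, so the ears partition $M$. There are at most $k$ ears. Each is connected, contains a terminal, and has maximum degree at most $4$. A vertex that lies on two ears is an end of the later one.

The next claim rests on the familiar fact that the two paths visit their common subpaths in opposite orders; compare~\cite{FR} and~\cite[Claim~2.5]{CFHM}.

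\begin{claim}\label{clm:order}
The edges of an ear can be ordered so that, for every prefix of the order, at most $4$ vertices are incident both with the prefix and with the rest of the ear.
\end{claim}
\begin{proof}
Let $P=p_0p_1\dots p_\ell$. If $Q$ visits $p_x$ before $p_y$ and $x<y$, then $Q$ follows $P$ between these two vertices. Otherwise, rerouting $Q$ along $P$ would reduce the number of its edges outside $P$.

Cut $Q$ at every vertex of $P$, and call a resulting subpath an \emph{excursion} if it is not an edge of $P$. At most one excursion starts at $p_y$, and none starts at $p_0$. An excursion from $p_y$ ends at some $p_x$ with $x<y$, or at $b\notin V(P)$. For $j=1,\dots,\ell$, list the edge $p_{j-1}p_j$ and then, in their natural order, the edges of the excursion from $p_j$, if there is one.

Consider a prefix whose last edge from $P$ is $p_{j-1}p_j$. It can share with the rest of the ear only the vertex $p_j$, one internal vertex of the excursion from $p_j$, and the last vertices of excursions from $\{p_j,\dots,p_\ell\}$ to $\{p_0,\dots,p_{j-1}\}$. The path $Q$ can return from the second set to the first only through the edge $p_{j-1}p_j$, so it does this at most once. Hence there are at most two such excursions.
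\end{proof}

Call a vertex \emph{special} if it is a terminal or an end of an ear. There are at most $3k$ special vertices. Each vertex lies on at most one ear of which it is not an end, so there are at most $5k$ incidences between special vertices and ears. Hence at most $20k$ edges of $M$ have a special endpoint. We make each of them a piece.

The other edges form at most $21k$ runs of consecutive edges in the orders of Claim~\ref{clm:order}. Any set of consecutive edges within a run touches no terminal and no other ear, so it has at most $8$ boundary vertices and is thin. Adding one edge at a time shows that each run is a piece. This proves Lemma~\ref{lem:k}.\qed

\medskip
The same argument gives a local statement, which we need in the next section. For $L\subseteq V(M)$, let $M[L]$ be the set of edges of $M$ with both endpoints in $L$, and let $\delta(L)$ be the set of those with exactly one endpoint in $L$.

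\begin{lemma}\label{lem:ladder}
If $L\cap T=\emptyset$ and $|\delta(L)|\le4$, then $M[L]$ can be partitioned into at most $4$ pieces, for any guide.
\end{lemma}
\begin{proof}
An ear that meets $L$ is connected and contains a terminal, so it uses an edge of $\delta(L)$. Hence at most $4$ ears meet $L$. Take one of them, order its edges in $M[L]$ as in Claim~\ref{clm:order}, and let $F$ be a prefix. A vertex of $\partial F$ is incident with a later edge of the same ear, or is incident with $\delta(L)$, or is an end of an ear that meets $L$. Thus $|\partial F|\le4+4+8$, and $F$ is thin. It follows that the edges of each ear in $M[L]$, if there are any, form a piece.
\end{proof}

\section{Proof of Lemma~\ref{lem:f}: terminals on few faces}\label{sec:faces}

\subsection{Construction of the guide}

We work on the sphere and draw opposite edges side by side. Assign each terminal to one given face containing it, and discard faces that receive no terminal. This partitions $T$ into nonempty sets $T_1,\dots,T_f$. Inside the $j$-th face, draw a cycle $C_j$ of new undirected edges through $T_j$ that bounds an empty open disc $\Delta_j$. It may be a loop or a pair of parallel edges. Choose an edge $e_j$ of $C_j$. The guide paths are the paths $C_j-e_j$, and $G^+$ is the planar graph obtained by adding them to the underlying graph of $G$.

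\subsection{The faces of the optimum}

Call a face of $M$ a \emph{terminal face} if it contains some $\Delta_j$, and \emph{ordinary} otherwise. Two distinct faces of $M$ are \emph{linked} if there is a set $U\subseteq V(M)$ such that both $U$ and its complement contain a terminal, and $\delta(U)$ consists of exactly two edges, each incident with both faces.

\begin{claim}\label{clm:linked}
Every face of $M$ is linked to another face.
\end{claim}
\begin{proof}
Direct the dual edge $e^*$ of each $e\in M$ from the face on the left of $e$ to the face on its right. Cycles of the dual correspond to minimal cuts of $M$. Directed cycles correspond to those minimal cuts whose edges all have the same direction. As $M$ is strongly connected, the dual is acyclic.

Fix a topological order of the dual. Given a face $\phi$, let $\psi$ be a neighbor of $\phi$ that is closest to it in this order, and let $e^*$ join them. There is no directed path of length at least two between $\phi$ and $\psi$, in either direction, since it would contain a closer neighbor of $\phi$.

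By minimality, $M-e$ has no $s\leadsto t$ path for some terminals $s,t$. Let $W$ be the set of vertices reachable from $s$ in $M-e$, and let $U$ be the connected component of $M-W$ that contains $t$. Both $U$ and its complement are connected, so $\delta(U)$ is a minimal cut. Some edge enters $U$, and only $e$ can do so. Therefore the duals of the other edges of $\delta(U)$ form a directed path from the tail of $e^*$ to its head. This path has length one, so $\phi$ and $\psi$ are linked.
\end{proof}

\begin{claim}\label{clm:dominate}
There are a set $\Psi$ of at most $8f$ ordinary faces and disjoint sets $L_1,\dots,L_s\subseteq V(M)\setminus T$, with $s\le2f$ and $|\delta(L_i)|\le4$, such that every ordinary face belongs to $\Psi$, or shares an edge with a terminal face, or has all its vertices in one set $L_i$.
\end{claim}
\begin{proof}
For each linked pair of ordinary faces choose one witness $U$, with $r\notin U$. The cut $\delta(U)$ is dual to a cycle of length two. The cycles of two different pairs share at most one point, so any two chosen sets are nested or disjoint. These cycles avoid every $C_j$, so the \emph{trace} $U\cap T$ is a nonempty union of sets $T_j$. The traces form a laminar family, and hence there are at most $2f$ distinct traces.

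The chosen sets with a given trace form a chain. Let $U^-$ and $U^+$ be its smallest and largest members. Put the at most four faces incident with $\delta(U^-)\cup\delta(U^+)$ into $\Psi$, and let $U^+\setminus U^-$ be one of the sets $L_i$. This set has no terminals, and $\delta(L_i)\subseteq\delta(U^-)\cup\delta(U^+)$. If two chains have disjoint traces, then their largest members are disjoint. If one trace is properly contained in the other, then the largest member of the first chain is contained in the smallest member of the second. So the sets $L_i$ are disjoint.

Now let $\phi\notin\Psi$ be an ordinary face that shares no edge with a terminal face. By Claim~\ref{clm:linked} it is incident with $\delta(U)$ for a chosen set $U$. Let $U^-\subseteq U\subseteq U^+$ be the extremes of its chain. The boundary walk of $\phi$ has a vertex in $U^+$ and a vertex outside $U^-$, and it uses no edge of $\delta(U^-)\cup\delta(U^+)$. It therefore stays in $U^+\setminus U^-$.
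\end{proof}

\subsection{Cutting the optimum into $O(f)$ pieces}

Let $M^+=M\cup C_1\cup\dots\cup C_f$. This is a connected plane multigraph, and its faces include the discs $\Delta_j$ and all ordinary faces of $M$. Let $E_0$ be the set of its edges that lie in no $M[L_i]$.

A \emph{corner} of $M^+$ is an angle between two consecutive edge-ends around a vertex. The \emph{medial graph} $N$ has a vertex for each edge of $M^+$, and for each corner an edge joining the two edges that form it. It is a connected $4$-regular plane multigraph. Its dual $N^*$ has a node for each vertex and each face of $M^+$, and each corner joins its vertex to its face.

Call the faces $\Delta_1,\dots,\Delta_f$ and the faces in $\Psi$ \emph{centers}. There are at most $9f$ centers. A face of $M^+$ inside a terminal face of $M$ is incident with an edge of some $C_j$, so its distance in $N^*$ from a center is at most $2$. By Claim~\ref{clm:dominate}, every face of $M^+$ incident with an edge of $E_0$ is at distance at most $4$ from a center. Hence every endpoint of an edge of $E_0$ is at distance at most $5$.

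Let $B$ be a breadth-first search forest in $N^*$, rooted at the centers, that spans the nodes at distance at most $5$ from them. Let $K$ be obtained from $N$ by deleting the edges dual to $B$. Since $B$ has no cycle, $K$ is connected.

For a set $J$ of edges of $M^+$, that is, of vertices of $N$, call a vertex of $M^+$ \emph{mixed} if it is incident both with an edge in $J$ and with an edge not in $J$.

\begin{claim}\label{clm:thin}
If $J$ contains none of $e_1,\dots,e_f$ and at most two edges of $K$ leave $J$, then $J\cap M$ is thin.
\end{claim}
\begin{proof}
The edges of $N$ that leave $J$ are dual to a subgraph $D$ of $N^*$ in which all degrees are even. At most two edges of $D$ lie outside $B$. Suppose that $D$ contains the edge of $B$ between a node $y$ and its parent. By parity, a second edge of $D$ leaves the set of descendants of $y$, and this edge is not in $B$. So each edge of $D\cap B$ lies on the path in $B$ from an endpoint of an edge of $D\setminus B$ to its root. Hence $D$ has at most $2+4\cdot5=22$ edges. Each mixed vertex has a corner in $D$, so there are at most $22$ mixed vertices.

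Put $F=J\cap M$ and $S=(T\cap V(F))\setminus\partial F$. Every vertex of $\partial F$ is mixed or equal to $r$, so $|\partial F|\le23$. The edges of $J$ on the guide paths form vertex-disjoint maximal subpaths, each with two mixed ends. Their vertex set $I$ is thus a union of at most $11$ intervals. A terminal $t\ne r$ that is not mixed has all or none of its edges in $J$, so $t\in S$ if and only if $t\in I$. Therefore $S$ differs from $I$ in at most $23$ vertices, and it is a union of at most $34$ intervals.
\end{proof}

Every face of the plane graph $K[E_0]$ contains a face of $N$ incident with a vertex in $E_0$. That face of $N$ is a node of $B$, and its path in $B$ to a center does not cross $K$. So every face of $K[E_0]$ contains a center. By Euler's formula, a maximal spanning forest $\Theta$ of $K[E_0]$ omits at most $9f$ edges. Moreover, at most $16f$ edges of $K$ leave $E_0$. Indeed, $L_i$ has no terminals, so each edge of $N$ leaving $M[L_i]$ is one of the two corners next to an edge of $\delta(L_i)$ at its endpoint in $L_i$.

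Mark $e_1,\dots,e_f$ and all vertices of $\Theta$ that are incident with an edge of $K$ outside $\Theta$. This marks at most $f+18f+16f=35f$ vertices. Since $K$ is connected, every tree of $\Theta$ has a marked vertex, and we root it at one. Close the set of marked vertices under lowest common ancestors. Now at most $70f$ vertices are marked, and deleting them from $\Theta$ leaves at most $280f$ components.

For an unmarked vertex $x$ of $\Theta$, let $J_x$ be the set of its descendants in its component, including $x$. An edge of $K$ that leaves $J_x$ belongs to $\Theta$. It goes either to the parent of $x$ or to a marked child of a vertex of $J_x$. There is at most one such child, since two of them would have an unmarked lowest common ancestor. So $J_x\cap M$ is thin by Claim~\ref{clm:thin}. It is the disjoint union of $\{x\}\cap M$ and of the sets $J_y\cap M$ for the at most three unmarked children $y$ of $x$. By induction, $J_x\cap M$ is empty or a piece.

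Thus the components give at most $280f$ pieces, and the marked edges of $M$ give at most $70f$ more. By Lemma~\ref{lem:ladder}, the sets $M[L_i]$ give at most $8f$ pieces. This proves Lemma~\ref{lem:f}.\qed

\section{Proof of Lemma~\ref{lem:algo}: the algorithm}\label{sec:algo}

\subsection{Subproblems}

Fix a spanning out-arborescence $\Aout$ and a spanning in-arborescence $\Ain$ of $M$, both rooted at $r$. Their union is a solution, so $M=\Aout\cup\Ain$. Our subproblems are similar to the states used in~\cite{FM,KNL}.

\begin{definition}
A \emph{task} is a triple $(S,Y,R)$ with $S\subseteq T$, $Y\subseteq V$ and $R\subseteq Y\times Y$. A set $F'\subseteq E$ \emph{solves} it if $F'$ contains an $x\leadsto y$ path for each $(x,y)\in R$, and for each $t\in S$ a path from $Y$ to $t$ and a path from $t$ to $Y$. The \emph{cost} of $F'$ is $w_Y(F')$.
\end{definition}

A \emph{part} is a pair $(F,Y)$ with $F\subseteq M$ and $\partial F\subseteq Y\subseteq V(F)$. Its task $\tau(F,Y)=(S,Y,R)$ is defined as follows. We put $S=(T\cap V(F))\setminus Y$. A pair $(x,y)$ of distinct vertices of $Y$ is in $R$ if $F\cap\Aout$ or $F\cap\Ain$ contains an $x\leadsto y$ path with no internal vertex in $Y$. In $\Aout$ such a path is determined by $y$, and in $\Ain$ by $x$. Hence $|R|\le2|Y|$.

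A vertex of $V(F)\setminus Y$ differs from $r$, and all its edges in $M$ belong to $F$. Following the arborescences towards $r$, we obtain:
\begin{equation}\label{eq:reach}
\text{every $v\in V(F)$ is reachable from $Y$ in $F\cap\Aout$ and reaches $Y$ in $F\cap\Ain$.}
\end{equation}
In particular $F$ solves $\tau(F,Y)$. Note also that $\tau(M,\{r\})=(T\setminus\{r\},\{r\},\emptyset)$ is the original instance.

\begin{lemma}\label{lem:glue}
Let $(F,Y)$ be a part, let $F_1,F_2$ partition $F$, and let $V(F_1)\cap V(F_2)\subseteq Z\subseteq V(F)$. Put $Y_i=(Y\cup Z)\cap V(F_i)$. Then $(F_1,Y_1)$ and $(F_2,Y_2)$ are parts. If $F'_i$ solves $\tau(F_i,Y_i)$ for $i=1,2$, then $F'=F'_1\cup F'_2$ solves $\tau(F,Y)$, and
\[
w_Y(F')-w_Y(F)\le\sum_{i=1,2}\bigl(w_{Y_i}(F'_i)-w_{Y_i}(F_i)\bigr).
\]
\end{lemma}
\begin{proof}
We have $\partial F_i\subseteq\partial F\cup Z$, so $(F_i,Y_i)$ is a part. Write $\tau(F,Y)=(S,Y,R)$ and $\tau(F_i,Y_i)=(S_i,Y_i,R_i)$.

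Take a path in $F\cap\Aout$ or in $F\cap\Ain$ with both ends in $Y\cup Z$, and cut it at all vertices of $Y\cup Z$. Each segment lies in one set $F_i$, and its ends form a pair of $R_i$. Hence $F'$ has a path with the same ends as the whole path. This settles the pairs in $R$. Together with~\eqref{eq:reach}, it also shows that in $F'$ every vertex of $Z$ is reachable from $Y$ and reaches $Y$. The same then holds for the vertices of $S_i$, since $Y_i\subseteq Y\cup Z$. As $S\subseteq S_1\cup S_2\cup Z$, the set $F'$ solves the task.

Finally, $w_Y(F')\le w_{Y_1}(F'_1)+w_{Y_2}(F'_2)+w(Z\setminus Y)$, with equality when $F'_i=F_i$ for both $i$.
\end{proof}

\begin{lemma}\label{lem:unique}
Every $F\subseteq M$ is the unique cheapest solution of $\tau(F,\partial F)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:glue} to the part $(M,\{r\})$ with $F_1=F$, $F'_2=F_2=M\setminus F$ and $Z=\partial F$. Then $Y_1=\partial F$, so a cheaper solution of $\tau(F,\partial F)$ would give a solution cheaper than $M$. Uniqueness holds because distinct edge sets have distinct costs.
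\end{proof}

\subsection{Listing the pieces}

\begin{lemma}\label{lem:list}
In polynomial time one can compute a family $\cL$ of edge sets that contains every piece.
\end{lemma}
\begin{proof}
Call a task $(S,Y,R)$ \emph{small} if $|Y|\le c$ and $S$ is a union of at most $c$ intervals. There are $n^{O(1)}$ small tasks. Let $\cL_1$ consist of the single edges of $G$. Let $\cL_{i+1}$ consist of the single edges and, for each small task, of its cheapest solution among the unions of at most four members of $\cL_i$, if there is one. The size of every $\cL_i$ is at most $|E|$ plus the number of small tasks.

By induction, $\cL_i$ contains all pieces with at most $i$ edges. Indeed, let $F$ be a piece with $2\le|F|\le i+1$. It is a union of at most four members of $\cL_i$, and the task $\tau(F,\partial F)$ is small. By Lemma~\ref{lem:unique}, $F$ is the set chosen for this task. So we can take $\cL=\cL_{|E|}$.
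\end{proof}

Let $\cD$ consist of all one-vertex sets and of the vertex sets of all components of the graphs $G^+[V(F)\setminus Y]$, for $F\in\cL$ and $|Y|\le c$. The algorithm computes $\cD$, and then the family $\cC$ that Theorem~\ref{thm:bags} gives for $G^+$ and $\cD$.

For the analysis, fix a partition of $M$ into at most $m$ pieces. For a piece $F$ of this partition, call the vertices of $\partial F$ \emph{hubs} and the components of $G^+[V(F)\setminus\partial F]$ \emph{cores}. An \emph{object} is a core, or a hub viewed as a one-vertex set. The objects belong to $\cD$ and partition $V(M)$. If an edge of $M$ has an endpoint in a core of $F$, then it belongs to $F$, and its other endpoint lies in the same core or in $\partial F$. In particular, a core has at most $c$ neighbors in $M$, and all of them are hubs.

\begin{claim}\label{clm:objects}
There are at most $(c^2+2c)m$ objects.
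\end{claim}
\begin{proof}
A piece $F$ has at most $c$ hubs. Intervals are connected in $G^+$, so at most $c$ of its cores contain a terminal. For each ordered pair $x,y\in\partial F$, select one terminal-free core of $F$ that contains all internal vertices of some $x\leadsto y$ path in $M$, if such a core exists. A path between terminals can be rerouted through the selected cores so that it avoids all other terminal-free cores of $F$. By the minimality of $M$, there are no others.
\end{proof}

\subsection{Splitting a part}

A part $(F,Y)$ is \emph{regular} if $Y$ consists of hubs and, for every core, $F$ contains all or none of the edges of $M$ incident with that core. Then $V(F)$ is the union of a set $\cO(F)$ of objects.

Let $\beta=12(c+1)\gamma$, where $\gamma$ comes from Theorem~\ref{thm:bags}. For a real number $p>0$, the \emph{$p$-load} of an object in $\cO(F)$ is $1+\sqrt p/\beta$ if it is a hub in $Y$, and $1$ otherwise. A regular part is \emph{$p$-bounded} if the total $p$-load of $\cO(F)$ is at most $p$. In that case $|\cO(F)|\le p$ and $|Y|\le\beta\sqrt p$. The extra load on $Y$ makes the boundary shrink along with the part.

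We order the components of any subgraph of $G^+$ by their smallest vertices, for a fixed order of $V$.

\begin{lemma}\label{lem:split}
Let $p\ge\beta^2$, and let $(F,Y)$ be a $p$-bounded part with $F\ne\emptyset$ and with task $(S,Y,R)$. There are $F_1,F_2,Z$ as in Lemma~\ref{lem:glue}, with $|Z|\le\beta\sqrt p$, such that both parts $(F_i,Y_i)$ are $(5p/6)$-bounded. Moreover, the terminal sets of their tasks are
\begin{equation}\label{eq:split}
S_1=(S\cap U)\setminus Q,\qquad S_2=S\setminus(S_1\cup Z),
\end{equation}
where $Q$ is a union of at most $\beta\sqrt p$ members of $\cD$, and $U$ is a union of consecutive components of $G^+-X$ for a union $X$ of at most $\gamma\sqrt p$ members of $\cC$.
\end{lemma}
\begin{proof}
Place the $p$-load of each object in $\cO(F)$ on one of its vertices. The tree decomposition that Theorem~\ref{thm:bags} gives for $\cO(F)$ has a bag $X$ such that every component of $G^+-X$ has load at most $p/2$. If some component has load at least $p/3$, let $U$ be that component. Otherwise let $U$ be the union of the longest initial sequence of components with total load at most $2p/3$. In both cases $U$ and $U'=V\setminus(U\cup X)$ have load at most $2p/3$.

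Let $Q$ be the union of the objects in $\cO(F)$ that meet $X$ and of the hubs adjacent in $M$ to the cores among them. By regularity, $Q\subseteq V(F)$. It consists of at most $(c+1)\gamma\sqrt p=\beta\sqrt p/12$ objects. Every other object in $\cO(F)$ is connected in $G^+$ and avoids $X$, so it lies inside $U$ or inside $U'$. Let $Z$ be the set of hubs in $Q$. Let $F_1$ be the set of edges of $F$ with an endpoint in $U\setminus Q$, and let $F_2=F\setminus F_1$.

An edge of $F_1$ has no endpoint in $U'$. It also has no endpoint in a core inside $Q$, since all neighbors of such a core in $M$ lie in $Q$. Hence
\[
V(F_1)\subseteq(U\setminus Q)\cup Z,\qquad V(F_2)\subseteq U'\cup Q.
\]
It follows that $V(F_1)\cap V(F_2)\subseteq Z$ and that~\eqref{eq:split} holds. A core in $\cO(F)$ has all its edges in $F_1$ if it lies in $U\setminus Q$, and all its edges in $F_2$ otherwise. So both parts are regular.

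Objects outside $Q$ have the same $p$-load in $(F_i,Y_i)$ as in $(F,Y)$. Since $\beta\le\sqrt p$, the total $p$-load of $(F_i,Y_i)$ is therefore at most
\[
\frac{2p}{3}+\frac{\beta\sqrt p}{12}\Bigl(1+\frac{\sqrt p}{\beta}\Bigr)\le\frac{5p}{6}.
\]
Its total $(5p/6)$-load is no larger.
\end{proof}

\subsection{The recursion}

The procedure $\textsc{Solve}(S,Y,R,p)$ goes through a list of candidate edge sets. It returns the cheapest candidate that solves $(S,Y,R)$, and fails if there is none. The empty set is always a candidate. The other candidates are as follows.
\begin{itemize}
\item If $p<\beta^2$, they are the unions of at most $3p$ sets, each of which is a single edge or consists of the edges of a member of $\cL$ that have an endpoint in a given member of $\cD$.
\item If $p\ge\beta^2$, try all sets $X,U,Q,Z$ of the form stated in Lemma~\ref{lem:split}, and define $S_1,S_2$ by~\eqref{eq:split}. For $i=1,2$, try all $Y_i\subseteq V$ and $R_i\subseteq Y_i\times Y_i$ with $|Y_i|\le\beta\sqrt p$ and $|R_i|\le2|Y_i|$. Whenever both calls $\textsc{Solve}(S_i,Y_i,R_i,5p/6)$ succeed, the union of their outputs is a candidate.
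\end{itemize}

\begin{claim}\label{clm:correct}
If $(S,Y,R)=\tau(F,Y)$ for a $p$-bounded part $(F,Y)$, then $\textsc{Solve}(S,Y,R,p)$ returns a solution of cost at most $w_Y(F)$.
\end{claim}
\begin{proof}
We may assume $F\ne\emptyset$. Suppose that $p<\beta^2$. There are at most $p$ cores in $\cO(F)$, and the edges of $M$ incident with one core form a set of the allowed kind. There are at most $p$ hubs in $V(F)$. As $M$ is the union of two trees, at most $2p$ edges of $F$ join two hubs. So $F$ itself is a candidate.

If $p\ge\beta^2$, then one of the choices produces the two tasks of Lemma~\ref{lem:split}. The claim follows from Lemma~\ref{lem:glue} by induction on the depth of the recursion.
\end{proof}

Let $p_0=2(c^2+2c)m$. By Claim~\ref{clm:objects}, the part $(M,\{r\})$ is $p_0$-bounded. By Claim~\ref{clm:correct}, $\textsc{Solve}(T\setminus\{r\},\{r\},\emptyset,p_0)$ returns $M$.

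The families $\cL$, $\cD$ and $\cC$ are computed in time $n^{h^{O(1)}}$, and for each $X$ there are $O(n^2)$ choices of $U$. So a call with parameter $p\ge\beta^2$ tries $n^{h^{O(1)}\sqrt p}$ choices. A call with $p<\beta^2$ tries $n^{O(p)}\le n^{O(\beta\sqrt p)}$ candidates. Since $\sum_{i\ge0}\sqrt{(5/6)^ip_0}=O(\sqrt m)$, the total time is $n^{h^{O(1)}\sqrt m}$. We may assume $m\le n^2$, so the recursion has depth $O(\log n)$. Each call stores only its current choice and its best candidate, so the space is $n^{h^{O(1)}}$. This proves Lemma~\ref{lem:algo}.\qed

\section{Tree decompositions whose bags can be guessed}\label{sec:bags}

The goal of this section is Theorem~\ref{thm:bags}. All graphs here are undirected.

\subsection{Graphs of bounded degree}

\begin{lemma}\label{lem:cells}
Let $G$ be an $n$-vertex $K_q$-minor-free graph of maximum degree at most $\Delta$, where $\Delta\ge3$, and let $\cD$ be a family of nonempty connected vertex sets. In time $(n+|\cD|)^{O(q^2\Delta)}$ one can compute a family $\cC$ with the following property. For every $m\ge1$ and every $\cO\subseteq\cD$ consisting of at most $m$ disjoint sets, $G$ has a tree decomposition in which every bag is a union of at most $3q^{3/2}\sqrt m$ members of $\cC$, each of which meets at most one member of $\cO$.
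\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sparse}, there is an integer $d=O(q^2)$ such that every simple minor of $G$ has at most $d$ times as many edges as vertices. Fix a linear order of $\cD$. For each $O\in\cD$, fix a rooted spanning tree $\Theta_O$ of the component of $G$ containing $O$, as follows. Start with a rooted spanning tree of $G[O]$, and give every other vertex a parent that is closer to $O$.

\emph{Regions.} With respect to a subfamily $\cO$ of disjoint sets, the \emph{owner} of a vertex is the member of $\cO$ nearest to it, with ties broken by the fixed order. Vertices in components that contain no member of $\cO$ have no owner. The \emph{region} $V_O$ is the set of vertices owned by $O$. It contains $O$ and is closed under taking parents in $\Theta_O$. Indeed, a set that beats $O$ at the parent of $v\notin O$ also beats $O$ at $v$. So $\Theta_O[V_O]$ is a rooted tree. A vertex set $C$ \emph{sees} the owners of the vertices in its closed neighborhood $N[C]$.

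\emph{Heavy sets.} Fix $\cO$, and process each tree $\Theta_O[V_O]$ as follows. As long as there is a vertex whose remaining subtree sees more than $4d$ members of $\cO$, take a deepest such vertex $v$. Mark $v$, remove its subtree, and call that subtree \emph{heavy}. The subtree of each child of $v$ sees at most $4d$ members, and $v$ itself sees at most $\Delta+1$. So a heavy set sees at most $\lambda=4d\Delta+\Delta+1$ members. Whatever is left of the tree at the end sees at most $4d$ members.

Let $s$ be the total number of heavy sets. We show that $s\le m$. Color each region red or blue, independently and uniformly. Contract each red region and each heavy set inside a blue region, and delete all other vertices. The resulting simple minor has at most $(m+s)/2$ vertices in expectation. Each heavy set is adjacent to at least $4d$ regions other than its own, and each such pair gives a separate edge of the minor with probability $1/4$. So the expected number of edges is at least $ds$. Hence $ds\le d(m+s)/2$, that is, $s\le m$.

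\emph{Cells.} Also mark the root of each tree $\Theta_O[V_O]$, and close the set of marked vertices under lowest common ancestors. At most $4m$ vertices are now marked. Delete the edge between each marked vertex and its parent. The trees fall into at most $4m$ subtrees, which we call \emph{cells}. A cell lies within one region, so it meets at most one member of $\cO$. It lies within one heavy set or one leftover set, so it sees at most $\lambda$ members.

Let $C\subseteq V_O$ be a cell with top vertex $v$, which is its only marked vertex. At most $\Delta$ marked vertices of $V_O$ have their parent in $C$. Indeed, two of them in the subtree of the same child of $v$ would have their lowest common ancestor in $C\setminus\{v\}$. Let $W$ consist of these vertices and of the parent of $v$, if there is one.

Let $\cO'$ be the family seen by $C$, and let $V'_O$ be the region of $O$ with respect to $\cO'$. Every vertex of $N[C]$ has the same owner with respect to $\cO'$ as with respect to $\cO$. Hence $C\subseteq V'_O$, and every neighbor of $C$ in $\Theta_O$ lies in $W$ or outside $V'_O$. Therefore
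\[
\text{$C$ is the component of $\Theta_O[V'_O\setminus W]$ that contains $v$.}
\]
This description uses at most $\lambda$ members of $\cD$, one of them distinguished, and at most $\Delta+2$ vertices. Let $\cC$ consist of all sets with such a description and of the components of $G$. This family does not depend on $\cO$, and it can be computed within the stated time.

\emph{The decomposition.} Contracting the cells and deleting the vertices without an owner gives a $K_q$-minor-free graph on at most $4m$ vertices. By Theorem~\ref{thm:sparse}, it has a tree decomposition with bags of size at most $2q^{3/2}\sqrt m+1$. Replace each of its vertices by the corresponding cell, and add one bag for each component of $G$ that contains no member of $\cO$.
\end{proof}

\subsection{Reducing the degree}

Splitting the vertices of an embedded graph to lower their degree is standard, and for planar graphs nothing more is needed. We check that it also works in the presence of vortices; see Definition~\ref{def:almost}.

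\begin{lemma}\label{lem:degree}
Given an $a$-almost-embedding of a graph $J$, one can compute in polynomial time a graph $\widehat J$ and a partition of its vertices into nonempty connected sets $\widehat v$, for $v\in V(J)$, such that:
\begin{enumerate}
\item $\widehat u$ and $\widehat v$ are adjacent whenever $uv\in E(J)$;
\item $\widehat J$ has maximum degree at most $a+2$ and has no $K_q$ minor, for some $q=O(a^{3/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a vortex with boundary vertices $u_1,\dots,u_\ell$ and bags $B_1,\dots,B_\ell$. Replace it by a graph on new vertices $(v,j)$, for $v\in B_j$. The vertices with the same index $j$ form a clique, and $(v,j)$ is adjacent to $(v,j+1)$ whenever both exist. Shrink the disc of the vortex, place the vertices $(u_j,j)$ in order on its new boundary, and join $(u_j,j)$ to $u_j$ by an edge drawn in the surface. The new vortex has a path decomposition whose $j$-th bag consists of the at most $2a$ vertices with index $j$ or $j+1$.

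Having done this for all vortices, replace each vertex $v$ of the original embedded graph $J_0$ by a tree drawn in a small neighborhood of $v$, so that all vertices of this tree have degree at most $3$ in the resulting graph $\widehat J$. Let $\widehat v$ consist of this tree, if $v\in V(J_0)$, and of all vertices $(v,j)$. These sets are connected, and the first property holds. A vertex $(v,j)$ has degree at most $(a-1)+2+1$. Since $\widehat J$ has a $2a$-almost-embedding, Theorem~\ref{thm:JW} bounds its clique minors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bags}}

Compute the tree decomposition of Theorem~\ref{thm:structure}, with torsos $G_x$ and apex sets $P_x$. Apply Lemma~\ref{lem:degree} to each graph $J_x=G_x-P_x$.

Call $O\in\cD$ \emph{present} at $x$ if it meets $V(G_x)$ and avoids $P_x$. In that case $O\cap V(G_x)$ is connected in $J_x$, because a path of $G$ that leaves $V(G_x)$ can return only to the same vertex or to one of its neighbors in the torso. Hence
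\[
\widehat O=\bigcup_{v\in O\cap V(G_x)}\widehat v
\]
is connected in $\widehat J_x$. Apply Lemma~\ref{lem:cells} to $\widehat J_x$ and the family of these sets $\widehat O$, and let $\cC_x$ be its output. For $C\subseteq V(\widehat J_x)$, put $\pi(C)=\{v:\widehat v\cap C\ne\emptyset\}$. Let $\cC$ consist of all one-vertex sets and of all sets $\pi(C)$ with $C\in\cC_x$ for some $x$. Since $a=h^{O(1)}$, this takes time $(n+|\cD|)^{h^{O(1)}}$.

Now let $\cO\subseteq\cD$ consist of $m$ disjoint sets, and fix $x$. The sets $\widehat O$, for the members $O\in\cO$ present at $x$, are disjoint. Take the tree decomposition of $\widehat J_x$ that Lemma~\ref{lem:cells} gives for them, and replace each bag $\widehat X$ by $X=\pi(\widehat X)\cup P_x$. The sets $\widehat v$ are connected and preserve adjacency, so the result is a tree decomposition of $G_x$.

The bag $X$ is a union of at most $3q^{3/2}\sqrt m+a$ members of $\cC$. If $O\in\cO$ meets $X$, then either $O$ meets $P_x$, or $O$ is present at $x$ and $\widehat O$ meets $\widehat X$. So $X$ meets at most $3q^{3/2}\sqrt m+a$ members of $\cO$.

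For adjacent nodes $x,y$ of the original decomposition, $V(G_x)\cap V(G_y)$ is a clique in both torsos. It is therefore contained in a bag of each of the two new decompositions, and we join these two bags by an edge. Doing so for all adjacent $x,y$ gives a tree decomposition of $G$ with the required properties.\qed

\appendix
\section{Treewidth and minors}\label{app:minors}

A \emph{tree decomposition} of a graph assigns a vertex set, called a \emph{bag}, to each node of a tree. Every edge must lie within some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} is the least possible size of the largest bag, minus one. The \emph{torso} of a node is the graph induced by its bag, with its intersection with each neighboring bag made into a clique.

We use three elementary facts. Every clique is contained in a bag. For any nonnegative vertex weights, every tree decomposition has a bag whose removal leaves only components of at most half the total weight. Closing a vertex set of a rooted forest under lowest common ancestors at most doubles its size.

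\begin{theorem}[\cite{Kos,Tho} and \cite{AST}]\label{thm:sparse}
A simple $K_q$-minor-free graph on $s$ vertices has $O(q\sqrt{\log q}\cdot s)$ edges and treewidth at most $q^{3/2}\sqrt s$.
\end{theorem}

\begin{definition}\label{def:almost}
Let $a\ge1$. An \emph{$a$-almost-embedding} of a graph $J$ is a representation $J=J_0\cup J_1\cup\dots\cup J_s$, with $s\le a$, that has the following properties.
\begin{itemize}
\item $J_0$ is embedded in a surface of Euler genus at most $a$. The graphs $J_1,\dots,J_s$, called \emph{vortices}, are pairwise vertex-disjoint.
\item There are disjoint closed discs $D_1,\dots,D_s$ in the surface such that $D_i$ meets $J_0$ exactly in the vertices of $V(J_0)\cap V(J_i)$, and these lie on its boundary.
\item If $u_1,\dots,u_\ell$ are these vertices in their order around $D_i$, then $J_i$ has a path decomposition $B_1,\dots,B_\ell$ with $u_j\in B_j$ and $|B_j|\le a$ for all $j$.
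\end{itemize}
\end{definition}

The next theorem is the structure theorem of Robertson and Seymour~\cite{RS}, with the bounds and the algorithm of Gorsky, Seweryn and Wiederrecht~\cite{GSW}.

\begin{theorem}[\cite{RS,GSW}]\label{thm:structure}
There is $a=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition in which each torso $G_x$ contains a set $P_x$ of at most $a$ \emph{apex} vertices for which $G_x-P_x$ has an $a$-almost-embedding. The decomposition, the apex sets and the almost-embeddings can be computed deterministically in time $2^{h^{O(1)}}\cdot n^{O(1)}$.
\end{theorem}

\begin{theorem}[Joret and Wood~\cite{JW}]\label{thm:JW}
Every complete minor of a graph with an $a$-almost-embedding has $O(a^{3/2})$ vertices.
\end{theorem}

\end{document}
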